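\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}

\title[Fine Brouwer mapping classes]{Fine Brouwer mapping classes relative to any number of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

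\begin{abstract}
Two Brouwer homeomorphisms lie in the same fine Brouwer mapping class when they are isotopic, relative to finitely many given orbits, through homeomorphisms without fixed points. We classify the fine classes contained in an arbitrary Brouwer mapping class, for any number of orbits. The complete invariant is a system of weighted curves at infinity, and we determine exactly which systems occur. We also show that every (fine) Brouwer mapping class is produced from the translation by adding one orbit at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Brouwer homeomorphism} is an orientation-preserving homeomorphism $f$ of the plane with no fixed point. All its orbits are closed and discrete \cite{Bro}. Homotopy Brouwer theory, created by Handel \cite{Han}, studies the isotopy class $[f,\OO]$ of $f$ relative to a union $\OO$ of $r$ orbits. These \emph{Brouwer mapping classes} were listed up to conjugacy by Handel for $r\le2$, by Le Roux \cite{LR17} for $r=3$, and by Bavard \cite{Bav} for $r=4$. Bavard also found a canonical decomposition along reducing lines for every $r$.

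An isotopy relative to $\OO$ may create fixed points on the way. When it does not, we call it \emph{fine}. The resulting \emph{fine Brouwer mapping classes} were introduced by Schuback \cite{Sch25}. Working with Le Calvez's foliation by Brouwer lines \cite{LC}, he proved that the forward iterates of a leaf escape to infinity up to isotopy exactly when no orbit of $\OO$ lies entirely ahead of that leaf \cite[Theorem C]{Sch25}. He deduced that $f$ is finely isotopic to a conjugate of the translation $T(x,y)=(x+1,y)$ if one leaf is crossed by all the orbits of $\OO$. The only invariant we know of in the literature that separates fine classes inside one mapping class is Le Roux's index between two orbits \cite{LR17,Sch26}. When no orbit is marked, the topology of the space of Brouwer homeomorphisms is described in \cite{LR01}.

It is asserted in \cite[Corollary D]{Sch25} that, in the common-leaf case, all Brouwer homeomorphisms of $[f,\OO]$ form one fine class. This fails as soon as $r\geq 2$. Take $f=T$ and $\OO=\Z\times\{1,\dots,r\}$, and let $g$ be the time-one map of the vector field $(\cos2\pi y,\sin2\pi y)$. Linear interpolation of the fields shows that $g\in[T,\OO]$. But $g(z)-z$ makes a full turn along the segment from $(0,1)$ to $(0,2)$, and a fine isotopy preserves this number. (The deformation to a translation, \cite[Corollary 6.1]{Sch25}, is not affected.) The purpose of this work is to find all the fine classes, with no hypothesis on $f$ or on $r$.

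\subsection*{Description of the results}

A homeomorphism is \emph{tame} if, near infinity, it is the time-one map of a nonsingular vector field, and the $2r$ half-orbits of $\OO$ run along distinct rays. Precise definitions are given in Section~\ref{sec:prelim}.

\begin{thmx}\label{A}
Every Brouwer homeomorphism is finely isotopic, relative to any finite union of its orbits, to a tame one.
\end{thmx}

Consecutive rays that point the same way form a \emph{band}, and two neighbouring bands are separated by a \emph{gap}. The quotient of a band by the unit translation is a cylinder with marked points. A \emph{slot} is either a gap, or an isotopy class of simple closed curves that go around one of the cylinders and separate its marked points. The slots depend only on $[f,\OO]$. The region between two consecutive rays represents a slot, and we give that slot a \emph{weight} by counting the half-turns of the vector field across the region. All other slots get weight zero.

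\begin{thmx}\label{B}
The weight $w_f$ of a tame map finely isotopic to $f$ depends only on $f$ and $\OO$. Two Brouwer homeomorphisms $f,g$ in the same Brouwer mapping class are finely isotopic if and only if $w_f=w_g$.
\end{thmx}

Each slot determines a Nielsen class of $f$ on $\R^2\setminus\OO$. Two disjoint slots determine the same class exactly when they are the two ends of a reducing line.

\begin{thmx}\label{C}
An integer-valued function $w$ on the slots is the weight of a Brouwer homeomorphism in $[f,\OO]$ if and only if the following hold.
\begin{enumerate}[\upshape(i)]
\item It is odd on gaps and even on curves, and the curves in its support are pairwise disjoint.
\item For every Nielsen class $\nu$ we have $\sum_{s\in\nu}w(s)=\sum_{s\in\nu}w_f(s)$.
\end{enumerate}
\end{thmx}

The fine structure also tells us how to construct the mapping classes themselves. Given an integer and a slot disjoint from the support of $w_f$, one can open an invariant half-plane in that slot and mark a new orbit there. The integer records how the weight of the slot is shared between the two sides of the new orbit. We call this an \emph{insertion} (Section~\ref{sec:class}).

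\begin{thmx}\label{D}
Up to conjugacy, the fine Brouwer mapping classes relative to $r$ orbits are exactly those obtained from the class of $T$ relative to one orbit by $r-1$ insertions. In particular, every Brouwer mapping class arises in this way.
\end{thmx}

\begin{corx}\label{E}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item A Brouwer mapping class contains one fine class if $r=1$, and infinitely many if $r\ge2$.
\item The fine classes in $[T,\Z\times\{1,\dots,r\}]$ correspond bijectively to the isotopy classes of finite families of disjoint, non-isotopic simple closed curves in the marked annulus $\R^2/T$, where each curve goes around the annulus, separates the marked points, and carries a nonzero integer.
\item For $r=2$, the Le Roux index classifies the fine classes in the two Reeb classes. It does not classify those in the translation class.
\end{enumerate}
\end{corx}

The list in Theorem~\ref{D} has repetitions, since a class may be built in several ways. We do not determine all these coincidences, so we do not obtain a repetition-free list up to conjugacy like those known for $r\le4$.

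Several steps have antecedents. The rays in Theorem~\ref{A} realize Handel's proper homotopy half-streamlines by a fixed-point-free map. Lemma~\ref{ends} refines the invariance of adjacency in \cite{Han,Bav} and the computation of centralizers in \cite{LR17}. The ears of Section~\ref{sec:ears} are a geometric form of Handel's reducing lines and Bavard's translation areas. Limits of conjugacies like that of Lemma~\ref{restrict} appear in \cite{LR01} and \cite[Proposition 4.1]{Sch25}. The weights were suggested by one-parameter Nielsen theory \cite{GN}, and Proposition~\ref{wecken} is an analogue of the Jiang--Guo theorem for compact surfaces \cite{JG}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and classical results}

Throughout, $f$ is a Brouwer homeomorphism, $\OO$ is the union of $r\ge1$ of its orbits, and $S=\R^2\setminus\OO$. Points of $\OO$ are \emph{marked}. Homeomorphisms preserve orientation, and isotopies are relative to $\OO$ unless we say otherwise. We write $\sim$ for isotopy, $\approx$ for fine isotopy, and $\approx_c$ for a fine isotopy that is constant outside a compact set. Note that conjugating $f$ by an isotopy from the identity is a fine isotopy. A property holds \emph{far out} if it holds outside a compact set.

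We use freely the Schoenflies theorem, isotopy extension, Alexander's trick, the removal of bigons \cite{Eps,FM}, and the invariance of the indices of Nielsen classes \cite{Jia}. We also need three results.

\begin{itemize}
\item \emph{Straightening Principle} \cite[Lemma 3.5]{Han}. Consider two locally finite families of arcs between marked points, each consisting of disjoint, non-isotopic arcs. If they are isotopic arc by arc, then one isotopy of the plane carries the first to the second.
\item \emph{Franks' lemma} \cite[Proposition 1.3]{Fra}. There is no cyclic sequence of pairwise disjoint open discs, each disjoint from its image under $f$, in which a positive iterate of each disc meets the next.
\item \emph{Le Calvez's theorem} \cite{LC}. The plane has an oriented foliation whose leaves are Brouwer lines. That is, the left and right sides of each leaf $\phi$ satisfy $f(\phi)\subset L(\phi)$ and $f^{-1}(\phi)\subset R(\phi)$. Each $z$ is then joined to $f(z)$ by a positively transverse path.
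\end{itemize}

\subsection{Isotopies on the flute surface}

\begin{lemma}\label{compact}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $u$ has compact support, fixes $\OO$ pointwise and satisfies $uf\sim fu$, then $u$ is isotopic to the identity with compact support. In particular, isotopic maps that agree far out are isotopic with compact support.
\item No nontrivial free homotopy class of loops in $S$ is periodic under $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Delta$ be a closed disc containing the support of $u$, with $\partial\Delta\subset S$. Let $F\subset\OO$ be a finite set strictly containing $\OO\cap\Delta$. For large $n$ the set $f^n(F)$ misses $\Delta$, so $u$ is isotopic to the identity relative to $f^n(F)$. Since $u\sim f^{-n}uf^n$, the same holds relative to $F$. As $F$ has a point outside $\Delta$, the mapping class group of $\Delta\setminus\OO$ relative to the boundary injects in that of $\R^2\setminus F$ \cite[Theorem 3.18]{FM}.

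(ii) A nontrivial loop is nontrivial in $\R^2\setminus F$ for some finite $F\subset\OO$. If its class has period $p$, it is nontrivial in $\R^2\setminus f^{np}(F)$ for all $n$. This is false for large $n$.
\end{proof}

\begin{lemma}\label{restrict}
Let $W\supset\OO$ be an $f$-invariant open set homeomorphic to the plane, such that $\pi_1(W\setminus\OO)\to\pi_1(S)$ is onto. Then $hfh^{-1}\approx f$ for some homeomorphism $h:W\to\R^2$ fixing $\OO$.
\end{lemma}

\begin{proof}
Let $D\subset W$ be a closed disc containing a marked point, and let $\Delta$ be a closed disc with $D$ in its interior, both with boundary in $S$. The curve $\partial\Delta$ is homotopic in $S$ into a larger disc $D'\subset W$. Bigons between $\partial\Delta$ and $\partial D'$ are unmarked, so they miss $D$. After removing them, either $\Delta\subset D'$ or $\Delta\setminus D'$ is an unmarked annulus. So an isotopy fixing $D$ moves $\Delta$ into $W$.

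Apply the inverses of such isotopies successively, with $D$ exhausting the current image of $W$ and $\Delta$ exhausting the plane. We get an isotopy $(h_t)_{t\ge0}$ that is eventually constant on each compact subset of $W$, and whose limit is a homeomorphism $h:W\to\R^2$. Then $h_tfh_t^{-1}$ converges to $hfh^{-1}$ on compact sets.
\end{proof}

\subsection{Tame homeomorphisms}

Let $k$ be a homeomorphism that agrees with $f$ on $\OO$; it may have fixed points. We call $k$ \emph{tame} if a neighbourhood of infinity has coordinates $(\rho,\theta)\in[0,\infty)\times\mathbb S^1$, and a nowhere vanishing vector field $X$ smooth in these coordinates, such that:
\begin{enumerate}[(T1)]
\item far out, the flow of $X$ is defined for $|t|\le1$ and $k$ is its time-one map;
\item the marked points of the chart are the integer points of $2r$ rays $\theta=\theta_j$, and $X=\pm\partial_\rho$ on a strip $|\theta-\theta_j|\le\varepsilon$ around each ray.
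\end{enumerate}
A ray is \emph{outgoing} or \emph{incoming} according to the sign. The region between two consecutive strips is a \emph{wedge}. Its \emph{weight} is $-1/\pi$ times the variation of the angle from $\partial_\rho$ to $X$, along a path crossing it with $\theta$ increasing.

A closed orbit of $X$ could neither cross a ray nor bound a disc in the chart, so there is none. Hence the fixed set of $k$ is compact, and its total index is
\begin{equation}\label{total}
1-\tfrac12\sum(\text{weights of the wedges}).
\end{equation}

Let $X'$ be another nowhere vanishing field satisfying (T2), with the same weights, whose flow is defined far out for $|t|\le1$. Then $X$ and $X'$ are homotopic through such fields, relative to the strips. For large $R$, use this homotopy to pass from $X$ on $\{\rho\le R\}$ to $X'$ on $\{\rho\ge R+1\}$. Taking the time-one map gives a tame map $k_R$. We call this a \emph{change of field}. It has two properties.
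\begin{enumerate}[(C1)]
\item The map $k_R$ has the same fixed points as $k$, depends continuously on $R$, and tends to $k$ as $R\to\infty$. So $k_R\approx k$ if $k$ is a Brouwer homeomorphism.
\item If we change back to $X$ further out, the new field differs from $X$ on finitely many rectangles in the wedges. Since $\pi_2(\mathbb S^1)=0$, it is homotopic to $X$ with compact support. For a Brouwer homeomorphism $k$, the result is therefore $\approx_c k$.
\end{enumerate}

By a change of field we can reach the \emph{normal form}
\[
X=\cos a(\theta)\,\partial_\rho+\sin a(\theta)\,\partial_\theta .
\]
Here $a$ is monotone on each wedge, and $\{a\in\pi\Z\}$ is a finite union of nondegenerate intervals. These intervals, and the corresponding half-strips, are the \emph{blocks}. They are alternately outgoing and incoming, and are separated by \emph{sectors}.

If $a$ decreases across a sector, the sector is \emph{elliptic}: flow lines arrive from infinity along its incoming side and return along its outgoing side. If $a$ increases, the sector is \emph{hyperbolic}: flow lines go out along the outgoing side, turn, and come back along the incoming side. By monotonicity,
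\begin{equation}\label{reduced}
\text{a block between an elliptic and a hyperbolic sector is marked.}
\end{equation}

\subsection{Slots and weights}

A \emph{band} is a maximal run of strips with the same sign, together with the wedges between them. The other wedges are the \emph{gaps}. The quotient of a band by $\rho\mapsto\rho+1$ is its \emph{cylinder}. Slots are defined as in the introduction. Two slots \emph{cross} if they are curves in the same cylinder that cannot be made disjoint. The weights of the wedges define the function $w_k$, which satisfies (i) of Theorem~\ref{C}.

On a band, $k$ is deformed to the translation $\rho\mapsto\rho\pm1$ by a homotopy of vector fields inside the wedges, with zeros allowed. In normal form, $k$ equals this translation between the wedges of nonzero weight, and there we may change the chart by the lift of a homeomorphism of the cylinder. So any slots that cross neither each other nor $\supp w_k$ can be represented by wedges.

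\begin{lemma}\label{ends}
Let $k\sim k'$ be tame. After conjugating $k'$ by a homeomorphism isotopic to the identity, the two maps have the same bands and gaps far out. Up to reparametrizing $\theta$, their charts agree on the gaps, and on each band they differ by the lift of a homeomorphism of the cylinder. This identifies the slots of $k$ and $k'$ canonically.

If moreover $w_k=w_{k'}$, then further conjugation and changes of field make $k'=k$ far out.
\end{lemma}

\begin{proof}
The \emph{grid} of a band consists of the segments joining consecutive marked points on a ray, and those joining marked points at the same level on consecutive rays. Let $\beta$ be a far arc of the grid of an outgoing band $B'$ of $k'$. Its translates $\beta_n$ tend to infinity, and $\beta_n$ is isotopic to $k^n(\beta)$.

For each incoming band of $k$, let $\lambda_N$ be a line that crosses it at level $N+\frac12$ and goes to infinity along the two neighbouring gaps. There is $N_0$ such that $k(\lambda_{N+1})$ is isotopic to $\lambda_N$ for $N\ge N_0$. For large $n$ the arc $\beta$ misses $\lambda_{N_0+n}$, so $\beta_n$ can be isotoped off $\lambda_{N_0}$. It also misses the disc bounded by $\{\rho=N_0+2\}$, and removing bigons with the lines $\lambda_{N_0}$ preserves this. Hence $\beta_n$ is isotopic into an outgoing band $B$ of $k$. The grid is connected, so $B$ does not depend on $\beta$. The same argument applies to incoming bands and with $k,k'$ exchanged. Thus $B$ and $B'$ contain the same half-orbits.

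In $B$, the isotopy class of $\beta_{n+1}$ is the translate of that of $\beta_n$. Take geodesic representatives for a hyperbolic metric on the punctured cylinder. They form a translation-invariant embedded copy of the grid of $B'$. Its projection contains all the marked points, so it is the image of the standard grid by a homeomorphism between the cylinders, unique up to isotopy. The Straightening Principle moves the far grids of $k'$ onto these copies. The complementary regions far out are unmarked discs and half-strips, and Alexander's trick in them proves the first assertion.

Now suppose $w_k=w_{k'}$, and put both maps in normal form. Their wedges of nonzero weight project to isotopic families of annuli in the cylinders. An isotopy of the cylinders matches these annuli and their coordinates. Lift it far out and extend it to the plane. After conjugation, the two maps agree far out except in wedges where they have the same coordinates and the same weights. Changes of field conclude.
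\end{proof}

Lifts of isotopic maps to the universal cover $\widetilde S$ correspond through the isotopy. Given a slot $s$, deform $k$ far out until it preserves a ray representing $s$. The lifts that preserve a lift of this ray form one conjugacy class under the deck group. This is the \emph{Nielsen class} of $s$, and we write $s\in\nu$ when it equals $\nu$.

\section{Proof of Theorem \ref{A}}

Fix a foliation given by Le Calvez's theorem. Its leaf space is a connected one-manifold, possibly non-Hausdorff, in which every point separates. For a Brouwer line $\phi$, let $U_\phi$ be the set of points whose orbit \emph{crosses} $\phi$, that is, meets both its sides. This is an invariant open plane on which $f$ is conjugate to $T$. The existence of transverse paths gives two facts.
\begin{enumerate}[(F1)]
\item The leaves crossed by the orbit of $z$ form an open interval, which contains the leaf through $z$.
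\item A compact subset of $U_\eta$ lies in $U_\phi$ for all leaves $\phi$ close to the leaf $\eta$.
\end{enumerate}

For each leaf $\eta$, choose coordinates $(x,y)$ on $U_\eta$ in which $f=T$, $\eta=\{x=0\}$, and the marked orbits lie at distinct heights in $\{|y|<1\}$. The \emph{core} of $\eta$ is $I_\eta=\{|y|\le3\}$. By (F2), $I_\eta\subset U_\phi$ for $\phi$ close to $\eta$, and $I_\eta/f$ is then a compact essential annulus in $U_\phi/f$. If every marked orbit crossing $\phi$ also crosses $\eta$, the inclusion $I_\eta\setminus\OO\to U_\phi\setminus\OO$ is a homotopy equivalence. For a set $\X$ of leaves, put $U(\X)=\bigcup_{\phi\in\X}U_\phi$.

\begin{lemma}\label{extend}
Let $\X$ be a connected set of leaves containing $\phi_0$. Suppose that every marked orbit crossing a leaf of $\X$ crosses $\phi_0$. Then, for any covering of $S$, each section over $U_{\phi_0}\setminus\OO$ extends over $U(\X)\setminus\OO$.
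\end{lemma}

\begin{proof}
Extensions over connected sets are unique. So there is a maximal connected set $\U$, with $\phi_0\in\U\subset\X$, such that the section extends to a section $s$ over $U(\U)\setminus\OO$. If $\eta$ is in the closure of $\U$, then $U_\eta\subset U(\U)$ by (F2). Thus $\U$ is closed in $\X$.

Suppose $\U$ is not open in $\X$ at $\eta$. Then $\X$ meets a side of $\eta$ that $\U$ does not meet. Let $J\subset\X$ be a short open interval adjacent to $\eta$ on this side. A marked orbit crossing $\phi\in J$ crosses $\phi_0$, hence crosses $\eta$. So the restriction of $s$ to $I_\eta\setminus\OO$ extends uniquely to a section $s_\phi$ over $U_\phi\setminus\OO$. Put $s_\eta=s$.

Fix $z$, and join it to $I_\eta$ by a path in $U_\phi\setminus\OO$. By (F2) this path serves for all nearby leaves, so $\phi\mapsto s_\phi(z)$ is locally constant on $J\cup\{\eta\}$ where it is defined. By (F1) it is constant. Since $U(\U)\cap U(J)\subset U_\eta$, the sections glue, contradicting maximality. Therefore $\U=\X$.
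\end{proof}

\begin{remark}
Suppose no marked orbit lies entirely in $L(\phi_0)$, and take for $\X$ the leaves in $\overline{L(\phi_0)}$. The lemma shows that every loop of $S$ is homotopic into $R(\phi_0)\cup U_{\phi_0}$, and so can be made disjoint from $f^n(\phi_0)$ for all large $n$. This recovers the main implication of \cite[Theorem C]{Sch25}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{A}]
We cover the marked orbits by a finite tree of domains $U_\phi$, and then deform $f$ so that neighbouring domains overlap only along compact annuli of orbits.

\begin{claim}
There is a finite set $\LL$ of leaves such that every marked orbit crosses one of them, and such that each component $\X_v$ of the complement of $\LL$ contains a leaf $\phi_v$ with $I_\eta\subset U_{\phi_v}$ for all $\eta\in\LL$ adjacent to $\X_v$.
\end{claim}

\begin{proof}
Choose one leaf crossed by each marked orbit, and a connected set $K$ containing these leaves which is a finite union of compact intervals. Two intervals intersect along an interval. So there is a finite set $\LL\subset K$, containing the chosen leaves, such that $K\setminus\LL$ is a finite disjoint union of open intervals. By (F2) and compactness, we can subdivide until each of them contains a leaf $\phi$ with $I_\eta\subset U_\phi$ for all its limit leaves $\eta\in\LL$.

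Since $K$ is connected and every leaf separates, $\X_v$ contains at most one of these intervals. If it contains one, its adjacent leaves are the limit leaves of that interval. Otherwise it has a single adjacent leaf $\eta$, and we take $\phi_v$ close to $\eta$.
\end{proof}

Call an adjacent leaf $\eta$ an \emph{exit} of $v$ if $\X_v$ lies on its right, and an \emph{entrance} otherwise. Some orbit crosses both $\eta$ and $\phi_v$, so exits lie on the left of $\phi_v$ and entrances on its right. Distinct exits have disjoint left sides, hence disjoint cores, and similarly for entrances.

A marked orbit crossing a leaf of $\X_v$ crosses an adjacent leaf, hence crosses $\phi_v$. So Lemma~\ref{extend} applies to each $\X_v$. Gluing the extended sections along the leaves of $\LL$, we obtain:
\begin{itemize}
\item[$(*)$] Suppose a covering of $S$ has sections $s_v$ over the sets $U_{\phi_v}\setminus\OO$, and that $s_v,s_w$ agree at a point of $I_\eta$ whenever $\eta$ is adjacent to both $\X_v$ and $\X_w$. Then it has a global section.
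\end{itemize}

\smallskip
\textbf{Spacing the lines.}
The lines $\eta$ and $\phi_v$ are the vertices of a tree. Assign to them integers $n(\lambda)$ that increase by $10$ from each entrance of $v$ to $\phi_v$, and from $\phi_v$ to each exit. Replace each line $\lambda$ by $f^{n(\lambda)}(\lambda)$, and shift the coordinate $x$ accordingly. The domains, the cores and the way the lines separate each other are unchanged. The closed strips $\{|x|\le3\}\subset U_\eta$ are now disjoint from one another, and from the strips between $f^{-2}(\phi_v)$ and $f^2(\phi_v)$. Let $X_v$ be the closed region containing $\phi_v$ and bounded by the adjacent lines.

\smallskip
\textbf{Narrowing the overlaps.}
Choose smooth odd functions $\beta,\gamma$ with values in $[-1,1]$ as follows. The function $\beta$ is supported in $(-1,1)$, is nonnegative for $x\le0$, and equals $1$ only at $-\frac12$. The function $\gamma$ vanishes on $[0,1]$, is nonnegative for $y\ge0$, and equals $1$ exactly on $[2,\infty)$. On each $U_\eta$ put
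\[
Y_t=(\cos t\psi,\ \sin t\psi),\qquad \psi(x,y)=\tfrac\pi2\,\beta(x)\gamma(y),\qquad 0\le t\le1 .
\]
Replace $f$ on each strip $\{|x|\le3\}$ by the time-one map of $Y_t$. This defines a fine isotopy $(f_t)$, along which all our lines remain Brouwer lines. Put $f'=f_1$.

Along $Y_1$ the coordinate $x$ never decreases, while $|y|$ is nondecreasing for $x\le0$ and nonincreasing for $x\ge0$. The four rays $\{x=\pm\frac12,\ |y|\ge2\}$ lie on flow lines. Hence a flow line that crosses $\eta$ enters through $x=-1$ and leaves through $x=1$, both times with $|y|<2$.

Let $U'_v$ be the domain of $\phi_v$ for $f'$, and put $W=\bigcup_vU'_v$. By the last observation, $U'_v$ contains every $f'$-orbit that crosses a line adjacent to $X_v$. So $W$ contains $\OO$, and $W\cap X_v=U'_v\cap X_v$. These pieces are simply connected and are glued along lines in the pattern of a tree. Thus $W$ is an $f'$-invariant open plane.

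Let $c_{v,t}:U_{\phi_v}\to\R^2$ be the embedding that conjugates $f$ to $f_t$ and is the identity between $\phi_v$ and $f(\phi_v)$. It is continuous in $t$. It fixes the marked points, and sends no other point to $\OO$. It also fixes the segment $\{x=0,\ |y|<1\}$ of each adjacent line. Consider the covering of $S$ associated with $\pi_1(W\setminus\OO)$. Since $c_{v,1}$ has image $U'_v\subset W$, lifting these homotopies gives sections as in $(*)$. Hence $\pi_1(W\setminus\OO)\to\pi_1(S)$ is onto.

\smallskip
\textbf{The flow near infinity.}
For each exit of $v$, the flow lines of $Y_1$ entering with $|y|\le\frac52$ determine a compact essential annulus in $U'_v/f'$, with product coordinates. These annuli are disjoint. Extend their coordinates, up to vertical translations, to an identification $U'_v/f'\cong\R/\Z\times\R$ in which the marked points have distinct heights. This gives $U'_v$ a smooth structure and a horizontal flow $\xi_v^+$ whose time-one map is $f'$. The entrances give $\xi_v^-$ in the same way. We choose the two identifications equal outside a compact annulus.

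On $W\cap X_v$, use $\xi_v^+$ to the left of $\phi_v$ and $\xi_v^-$ to its right. Near a line $\eta$, the structures on both sides are those of $Y_1$. Along $\phi_v$, they agree outside a compact set. So, outside a compact subset of $W$, the map $f'$ is the time-one map of a smooth nonsingular local flow.

A marked forward half-orbit eventually stays in some $X_v$, so its projection is not in the annulus of any exit. A thin horizontal half-strip around it therefore stays in $X_v$ and is properly embedded in $W$. The same holds backwards. Choose coordinates near the end of $W$ in which these $2r$ half-strips are standard. Then $f'|_W$ is tame, and Lemma~\ref{restrict} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection{Invariance of the weight}

\begin{proposition}\label{invariance}
If $f\approx g$ are tame Brouwer homeomorphisms, then $w_f=w_g$.
\end{proposition}

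\begin{proof}
Identify $\widetilde S$ with the Poincar\'e disc, using a metric with cusps at the marked points. Let $\tilde\gamma$ be a lift of an arc between marked points, and $\tilde f$ a lift of $f$. No marked point is fixed, so $\tilde f$ moves both ends of $\tilde\gamma$. Hence the variation $I(\tilde f,\tilde\gamma)$ of the argument of $\tilde f(z)-z$ along $\tilde\gamma$ is well defined. It is constant during a fine isotopy, because the images of the cusps do not move.

Put $f$ and $g$ in normal form, with charts related as in Lemma~\ref{ends}. Let $s$ be a curve slot in a band $B$, and let $\tau$ be the translation of $B$, which is the same for both charts. Working far out, choose a component $\widetilde B$ of the preimage of $B\setminus\OO$, a lift $\tilde s\subset\widetilde B$, and the lift $\tilde\tau$ that preserves $\tilde s$. Choose $\tilde\gamma\subset\widetilde B$ going from the side of $\tilde s$ with smaller $\theta$ to the other side.

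Deform $\tau$ to $f$ inside the wedges of $B$, and lift this to a deformation of $\tilde\tau$ to some $\tilde f$. Fixed points can appear only in a lifted wedge preserved by $\tilde\tau$. Such a wedge projects to a curve freely homotopic to $s$ in the punctured cylinder. So there is none unless $s$ is represented by a wedge of $f$, and in that case there is exactly one, parallel to $\tilde s$. Across it, the displacement turns as the vector field does, since the field has no closed orbit. Therefore
\[
I(\tilde f,\tilde\gamma)-I(\tilde\tau,\tilde\gamma)=-\pi\,w_f(s).
\]
The same holds for $g$. The lifts $\tilde f$ and $\tilde g$ agree on the cusps of $\widetilde B$, so they correspond under the fine isotopy. Hence $w_f(s)=w_g(s)$.

If $s$ is a gap, take an arc crossing it, and lifts that preserve the lifted gap. The two maps agree near the ends of the arc, and the two variations differ by $\pi(w_f(s)-w_g(s))$.
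\end{proof}

\subsection{Ears}\label{sec:ears}

Let $f$ be a Brouwer homeomorphism in normal form. For an incoming block $b$, take the interior of the far part of the union of $b$ with the nearer halves of the elliptic sectors adjacent to it. The union of the iterates of this set is the \emph{domain} $U_b$. The quotient $U_b/f$ is an open annulus. Backward iterates of a compact subset of $U_b$ tend to infinity, with $\theta$ approaching $b$. Outgoing blocks have domains defined symmetrically.

Let $e$ be an elliptic sector with adjacent blocks $b,b'$. Its \emph{span} is the closed arc of angles $b\cup e\cup b'$. A far flow line of $e$ bounds a closed invariant half-plane $Q_0\subset e$. An \emph{ear} at $e$ is a closed invariant half-plane $Q\subset U_b\cap U_{b'}$ such that $Q/f$ is the union of $Q_0/f$ with a compact annulus, and such that $Q$ contains exactly one marked orbit, in its interior. Far out, $Q$ lies in any given angular neighbourhood of the span.

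\begin{lemma}\label{ears}
If there is no hyperbolic sector, then there are two blocks, and the domain of each is the whole plane. In this case $f$ is conjugate to $T$ and has an ear. Otherwise $f$ has two ears, at sectors with disjoint spans.
\end{lemma}

\begin{proof}
Let $h_j$ be the far parts of the open hyperbolic sectors. Let $c_j$ and $d_j$ be the incoming and outgoing rays bounding $h_j$, and let $C_j$ and $D_j$ be the unions of their iterates. Every orbit is proper, so it eventually follows the flow in both directions. Hence the plane is the disjoint union of the domains of the incoming blocks and the curves $C_j$. It is also the disjoint union of the domains of the outgoing blocks and the curves $D_j$. By connectedness, this proves the first case.

Write $i\to j$ if $C_i$ meets $D_j$. This relation has no cycle. Indeed, the time needed to cross $h_j$ tends continuously to infinity as a flow line approaches $d_j$. So any neighbourhood of a point of $d_j$ has a positive iterate meeting any given neighbourhood of a point of $c_j$. A cycle would therefore give small discs contradicting Franks' lemma.

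If $j$ is minimal, the connected set $D_j$ lies in the domain of one incoming block, so it is a properly embedded line. Likewise, $C_j$ is a properly embedded line if $j$ is maximal. Let $\Lambda$ be the set of these lines. Each $\ell\in\Lambda$ misses all the other curves $C_i,D_i$, and we may take the $h_i$ disjoint from it. Let $P(\ell)$ be the side of $\ell$ that does not contain its own sector $h_j$.

Consider a chain $j_1\to\dots\to j_n$ from a minimal to a maximal element, where $n=1$ is allowed. Let $Z$ be the union of the sets $D_j\cup h_j\cup C_j$ along it, and put $\ell_1=D_{j_1}$ and $\ell_2=C_{j_n}$. The set $Z$ is connected, and stays so when $\ell_1$ or $\ell_2$ is removed. Hence $Z$ misses $P(\ell_1)$ and $P(\ell_2)$, and these two half-planes are disjoint.

\begin{claim}
For every $\ell\in\Lambda$, the closure of $P(\ell)$ contains an ear.
\end{claim}

\begin{proof}
We use induction on the number of sectors $h_j$ in $P(\ell)$. If $P(\ell)$ contains $h_j$, take a chain through $j$. Then $\ell\neq\ell_1,\ell_2$, so $Z\subset P(\ell)$. One of the disjoint half-planes $P(\ell_1),P(\ell_2)$ misses $\ell$. It is contained in $P(\ell)$ and contains fewer hyperbolic sectors.

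Suppose now that $P=P(\ell)$ contains no $h_j$, and say $\ell=D_i$. Then $P$ meets no $C_j$ or $D_j$, so it lies in one incoming domain and one outgoing domain. It contains the far part of the block $b$ bounded by $d_i$, apart from that ray. The sector $e$ on the other side of $b$ must then be elliptic, and its far part lies in $P$. By \eqref{reduced}, the block $b$ is marked. In the annulus $P/f$, join $Q_0/f$ to a marked point by an arc avoiding the other marked points. A regular neighbourhood of $Q_0/f$ and this arc lifts to an ear.
\end{proof}

We thus have an ear in each of $P(\ell_1)$ and $P(\ell_2)$. No outgoing domain meets $\ell_1$, so the two ears use different outgoing blocks. No incoming domain meets $\ell_2$, so they use different incoming blocks. Their spans are therefore disjoint.
\end{proof}

\subsection{Fine isotopies with compact support}

\begin{proposition}\label{hprinciple}
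If $f\sim g$ are tame Brouwer homeomorphisms that agree far out, then $f\approx_c g$.
\end{proposition}

\begin{proof}
We use induction on $r$. We may assume that the common field is in normal form. Indeed, make the same change of field in both maps, find the isotopy, change back beyond its support, and apply (C2).

\smallskip
\textbf{The case without hyperbolic sectors.}
By Lemma~\ref{ears}, this includes the case $r=1$. Backward iterates of compact sets go far into the incoming domain, where $f=g$. So $f^ng^{-n}$ is eventually constant on compact sets. Its limit $u$ is a homeomorphism fixing $\OO$, with $g=u^{-1}fu$.

Let $A$ be the quotient annulus of the outgoing domain. Far out, $u$ is the identity except on the lift of a compact annulus of $A$. There it is the lift of a compactly supported homeomorphism $\kappa$ of $A$. Since $f^ng^{-n}$ is isotopic to the identity, $u$ preserves the isotopy class of every arc between marked points. So $\kappa$ preserves the class of each arc of the projected grid. It is therefore isotopic, with compact support, to a product of twists around the two ends of $A$. These twists are trivial, because the lift fixes both the marked points and the far flow lines of the two sectors.

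Lift the isotopy from the identity to $\kappa$ far out, and extend it to the plane. We obtain an isotopy $(u_t)$ commuting with $f$ outside a fixed compact set, with $u=u_1z$ and $z$ compactly supported. Then $f_1=u_1^{-1}fu_1\approx_c f$ and $g=z^{-1}f_1z$. As $g\sim f_1$, Lemma~\ref{compact} applies to $z$ and gives $g\approx_c f_1$.

\smallskip
\textbf{The induction step.}
Suppose there is a hyperbolic sector, so that $r\ge2$.

\begin{claim}\label{slide}
Let $Q$ be an ear of $f$ at $e$. There is a homeomorphism $u$, supported in $Q$ and commuting with $f$, such that $f\approx_c u^{-1}gu$. It can be chosen to send the marked orbit of $Q$ as far out in $e$ as we wish.
\end{claim}

\begin{proof}
Let $O$ be this orbit. By induction, there is a fine isotopy $(f_t)$ from $f$ to $g$, relative to $\OO\setminus O$ and constant outside a compact set $K$. Choose an orbit $O'$ far out in $e$, disjoint from $K$. Sliding a point in $Q/f$ gives a homeomorphism $u$, supported in $Q$ and commuting with $f$, with $u(O)=O'$. Then $u^{-1}f_tu$ is a fine isotopy relative to $\OO$, constant outside $u^{-1}(K)$.
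\end{proof}

By Lemma~\ref{ears}, each of $f$ and $g$ has ears at two non-adjacent sectors. Hence we can choose an ear $Q$ of $f$ and an ear $Q'$ of $g$ with disjoint spans. Otherwise both sectors for $g$ would be neighbours of both sectors for $f$. These four elliptic sectors would then be all the sectors, contrary to our assumption.

Apply Claim~\ref{slide} to $Q$, and put $g_1=u^{-1}gu\approx_c f$. Then apply it to the ear $Q'$ of $g$ and the pair $(g,g_1)$. This gives $v$, supported in $Q'$ and commuting with $g$, such that $g_2=v^{-1}g_1v\approx_c g$. We have
\[
g_1=(vu)^{-1}g\,(vu),\qquad g_2=(uv)^{-1}g\,(uv).
\]
So $g_2=z^{-1}g_1z$, where $z=(vu)^{-1}(uv)$. Since the spans are disjoint, $Q\cap Q'$ is bounded, and $z$ has compact support. The orbit moved by $u$ and its far image both miss $Q'$, and symmetrically for $v$. So $z$ fixes $\OO$. Finally $g_1\sim g_2$, so $z$ commutes with $f$ up to isotopy. Lemma~\ref{compact} gives $g_1\approx_c g_2$, and therefore $f\approx_c g$.
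\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem~\ref{A} and Proposition~\ref{invariance}, the weight is a well-defined invariant of fine classes. Conversely, let $f\sim g$ have the same weight. By Theorem~\ref{A} and Lemma~\ref{ends}, they are finely isotopic to tame maps that agree far out. Proposition~\ref{hprinciple} concludes.
\end{proof}

\section{Proof of Theorem \ref{C}}

We may assume that $f$ is in normal form. Any $w$ satisfying (i) is the weight of a tame map $k\sim f$, possibly with fixed points. To construct it, interpolate across a far annulus from the field of $f$ to $\pm\partial_\rho$ in each band. Then change the chart so that $\supp w$ consists of wedges, and interpolate further out to the weights $w$.

Passing from weight $n$ to weight $n'$ in a wedge creates fixed points of total index $(n-n')/2$, all in the Nielsen class of that wedge. Hence
\begin{equation}\label{trace}
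\ind(k,\nu)=\frac12\sum_{s\in\nu}\bigl(w_f(s)-w_k(s)\bigr)\qquad\text{for every Nielsen class }\nu.
\end{equation}
By Lemmas~\ref{ends} and~\ref{compact}, any tame $k\sim f$ is isotopic with compact support to such a model, after conjugation and changes of field. So \eqref{trace} holds for all of them. This proves that (ii) is necessary. Sufficiency follows from the next result.

\begin{proposition}\label{wecken}
Let $k$ be tame and isotopic to a Brouwer homeomorphism $f$. If all Nielsen classes of $k$ on $S$ have index zero, then $k$ is isotopic to a Brouwer homeomorphism that equals $k$ far out.
\end{proposition}

\begin{proof}
By Lemma~\ref{ends}, it is enough to find a tame Brouwer homeomorphism in the class with weight $w_k$. So we may replace $k$ by any isotopic tame map with the same weight. We use induction on $r$, cutting along a reducing line.

\begin{claim}\label{line}
Let $s\ne s'$ be wedges of $k$ in the same Nielsen class, each containing an invariant ray. These rays are the ends of a properly embedded line $\ell\subset S$ such that $k(\ell)$ is isotopic to $\ell$ with compact support. Each side of $\ell$ contains a marked orbit, and no marked orbit meets both sides.
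\end{claim}

\begin{proof}
Some lift $\tilde k$ preserves a lift of each ray. Join these two lifts by a path to obtain a line $\tilde\ell$, whose projection has finitely many self-intersections. The nontrivial deck transformations $h$ for which $h\tilde\ell$ has odd intersection number with $\tilde\ell$ form a finite set, invariant under conjugation by $\tilde k$. By Lemma~\ref{compact}(ii), this set is empty. So no two lifts are linked, and the projection is homotopic with compact support to an embedded line $\ell$.

The line $k(\ell)$ is homotopic to $\ell$ with compact support, hence isotopic to it. In particular, $k$ preserves the set of marked points on each side. Neither set is empty, because $s\ne s'$.
\end{proof}

If $r=1$, the claim shows that the two gaps lie in different Nielsen classes. They are the only slots, so $w_k=w_f$ by \eqref{trace}, and we are done. Assume now that $r\ge2$.

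\begin{claim}\label{pair}
There are two distinct slots in the same Nielsen class that cross neither each other nor $\supp w_k$.
\end{claim}

\begin{proof}
This is clear if two slots of $\supp w_k$ lie in the same class, so suppose they never do. Let $Q$ be an ear of $f$. The two ends of the invariant line $\partial Q$ define distinct slots in the same class. They cross neither each other nor $\supp w_f$. We show that they do not cross $\supp w_k$.

Suppose, say, that $c\in\supp w_k$ crosses the forward end. The sum of $w_k$ over the class of $c$ is $w_k(c)\ne0$. By \eqref{trace}, this class contains some $c'\in\supp w_f$. As in Claim~\ref{line}, there is a proper line $\tilde\ell\subset\widetilde S$ with ends over $c$ and $c'$, which is invariant up to homotopy under a lift of $f$. Its projection need not be embedded.

Let $\delta\subset Q$ be an invariant line through the marked orbit, and let $\delta_n$, $n\in\Z$, be its arcs between consecutive marked points. The slot $c$ crosses the loop that $\delta$ defines in its cylinder, while $c'$ can be drawn disjoint from $\delta$. So, for large $n$, some lift of $\delta_n$ has odd intersection number with $\tilde\ell$. By invariance, this holds for every $n$. But for very negative $n$, the arc $\delta_n$ can be drawn far out in an incoming band, disjoint from the projection of $\tilde\ell$. This is a contradiction.
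\end{proof}

Represent these two slots by wedges $s,s'$ of $k$. Change the field so that $s$ contains a strip on which $X=\partial_\rho$, and $s'$ a strip on which $X=-\partial_\rho$. The total weight between these strips, on a chosen side, is odd. We can alter it by any even number by redistributing the weight of $s$, so we make it equal to $1$. By \eqref{total}, the total on the other side is also $1$.

Let $\ell$ be the line given by Claim~\ref{line}, with ends in these strips. After an isotopy with compact support, $k$ is a translation on a closed strip around $\ell$. Let $P_1,P_2$ be the open sides of $\ell$, and put $\OO_i=\OO\cap P_i$ and $k_i=k|_{P_i}$. Each $k_i$ is a tame homeomorphism of the plane $P_i$, relative to fewer than $r$ orbits. By our choice of weights, its total fixed point index is zero.

Identify $P_1$ with $\R^2$ by a homeomorphism that is the identity outside the strip. Relative to $\OO_1$, Alexander's trick gives $k_1\sim k\sim f$. Forgetting $\OO_2$ only merges Nielsen classes of $k$, so they all keep index zero. The fixed points in $P_2$ then lie in one class, and have total index zero. Since $P_1\setminus\OO_1\to\R^2\setminus\OO_1$ is a homotopy equivalence, all Nielsen classes of $k_1$ have index zero. The same holds for $k_2$.

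By induction and Lemma~\ref{compact}, each $k_i$ is isotopic, with compact support in $P_i$, to a map without fixed points. Gluing these two maps along $\ell$ completes the proof.
\end{proof}

\section{Classifying (fine) Brouwer mapping classes}\label{sec:class}

Let $s$ be a slot that does not cross $\supp w_f$, and let $a\in\Z$. Choose a tame map in the fine class of $f$ for which $s$ is a wedge. Change the field so that this wedge consists, in the order of increasing $\theta$, of a part of weight $a$, an elliptic sector flanked by two blocks, and a part of weight $w_f(s)-a-1$. Add to $\OO$ an orbit far out in this elliptic sector. This is the \emph{insertion} at $(s,a)$.

Up to conjugacy, the resulting fine class depends only on the fine class of $f$, on $s$ and on $a$. Indeed, match the wedge $s$ along with the wedges of nonzero weight in the proof of Lemma~\ref{ends}. Two choices can then be made to agree far out, including on the elliptic sector. Proposition~\ref{hprinciple} joins them by a fine isotopy that does not affect orbits far out in this sector. Any two such orbits are related by a homeomorphism commuting with the map, as in Claim~\ref{slide}.

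\begin{proof}[Proof of Theorem \ref{D}]
Insertions produce Brouwer homeomorphisms by construction. Conversely, by Theorem~\ref{A} we may take $f$ in normal form. If $r=1$, there cannot be two ears with disjoint spans, so $f$ is conjugate to $T$ by Lemma~\ref{ears}.

If $r\ge2$, take an ear at a sector $e$. Conjugating by a homeomorphism that commutes with $f$, we move its marked orbit far out in $e$. Relative to the other $r-1$ orbits, $f$ is tame and $e$ lies in one of its wedges. So the given class is an insertion in that wedge, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
(i) For $r=1$, the two gaps lie in different Nielsen classes, so Theorem~\ref{C} allows only one weight. For $r\ge2$, add $2n$ to $w_f$ at one end of the boundary of an ear, and $-2n$ at the other end. By Theorems~\ref{B} and~\ref{C}, this gives a different fine class for each $n\in\Z$.

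(ii) The translation has two gaps, each of weight $1$, and two cylinders, both identified with $\R^2/T$. Its Nielsen classes correspond to the free homotopy classes of loops of degree one in $S/T$. So each gap is alone in its class, and the other classes of slots are the pairs $\{c^-,c^+\}$ formed by the two copies of one curve $c$. The weights allowed by Theorem~\ref{C} are those with $w(c^+)=-w(c^-)=2n_c$, where the curves with $n_c\ne0$ are pairwise disjoint.

(iii) A Reeb class, in which the two orbits move in opposite directions along parallel lines, has four slots, all of them gaps. By Claim~\ref{line}, only the two ends of the line separating the orbits can share a Nielsen class. The fine classes are therefore indexed by one odd weight. All values are realized by the flows whose field makes an odd number $n$ of half-turns between the two orbits, and these have Le Roux index $\pm n/2$.

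In the translation class there are infinitely many curves $c$. Any two of them are related by a homeomorphism that commutes with $T$ and preserves $\OO$. Since the index is a conjugacy invariant, infinitely many of the fine classes with $n_c=1$ have the same index.
\end{proof}

\begin{thebibliography}{Sch26}

\bibitem[Bav17]{Bav} J. Bavard, \emph{Conjugacy invariants for Brouwer mapping classes}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1507.02960.

\bibitem[Bro12]{Bro} L. E. J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem[Eps66]{Eps} D. B. A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Fra88]{Fra} J. Franks, \emph{Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. \textbf{128} (1988), 139--151.

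\bibitem[GN94]{GN} R. Geoghegan and A. Nicas, \emph{Parametrized Lefschetz--Nielsen fixed point theory and Hochschild homology traces}, Amer. J. Math. \textbf{116} (1994), 397--446.

\bibitem[Han99]{Han} M. Handel, \emph{A fixed-point theorem for planar homeomorphisms}, Topology \textbf{38} (1999), 235--264.

\bibitem[Jia83]{Jia} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. \textbf{14}, Amer. Math. Soc., 1983.

\bibitem[JG93]{JG} B. Jiang and J. Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. \textbf{160} (1993), 67--89.

\bibitem[LC04]{LC} P. Le Calvez, \emph{Une version feuillet\'ee du th\'eor\`eme de translation de Brouwer}, Comment. Math. Helv. \textbf{79} (2004), 229--259.

\bibitem[LR01]{LR01} F. Le Roux, \emph{\'Etude topologique de l'espace des hom\'eomorphismes de Brouwer}, I and II, Topology \textbf{40} (2001).

\bibitem[LR17]{LR17} F. Le Roux, \emph{An index for Brouwer homeomorphisms and homotopy Brouwer theory}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1401.2333.

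\bibitem[Sch25]{Sch25} N. Schuback, \emph{A foliated viewpoint on homotopy Brouwer theory}, arXiv:2512.07510.

\bibitem[Sch26]{Sch26} N. Schuback, \emph{An index theory for transverse trajectories}, arXiv:2601.15651.

\end{thebibliography}

\end{document}
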